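\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\px}{\partial_x}
\newcommand{\dd}{\mathrm{d}}
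\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Vacuum formation for Korteweg fluids]{Finite time vacuum formation for the 1D stochastic Navier-Stokes-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that strong solutions of the one-dimensional Navier-Stokes-Korteweg equations can create vacuum in finite time from smooth, strictly positive densities. The viscosity and capillarity coefficients are $\mu(\rho)=\nu\rho^\alpha$ and $k(\rho)=\rho^\beta$, with $\beta>0$ and $\alpha\ge\beta+3$, or with $\beta=0$ and $\alpha\ge4$. Vacuum appears whenever an explicit functional of the data is large in comparison with the energy. This condition is open in the energy norm. It applies to the unforced system and, with probability arbitrarily close to one, under a multiplicative noise. A non-degenerate additive noise produces vacuum with positive probability from every initial datum, so that no stationary strong solution exists. The proof rests on a Riccati inequality which is insensitive to dispersion. It also gives finite time breakdown for the Euler-Korteweg system for every $\beta\ge0$ and in every dimension. This includes the one-dimensional model with constant capillarity which describes inviscid liquid sheets.
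\end{abstract}

\maketitle

\section{Introduction}
\noindent
We study a compressible capillary fluid on the torus $\T=\R/\mathbb Z$, subject to a random force. Its density $\rho>0$ and its velocity $u$ solve
\begin{equation}\label{NSK}
\begin{cases}
\partial_t\rho+\px(\rho u)=0,\\
\dd(\rho u)+[\px(\rho u^2)+\px p(\rho)]\dd t=[\px(\mu(\rho)\px u)+\rho\,\px\cB(\rho)]\dd t+\rho\,\mathbb F(\rho,u)\,\dd W,
\end{cases}
\end{equation}
with initial datum $(\rho_0,u_0)$ of unit mass. Capillarity acts through the potential
\[
\cB(\rho)=\px(k(\rho)\px\rho)-\tfrac12k'(\rho)|\px\rho|^2,
\]
and the constitutive laws are
\begin{equation}\label{laws}
p(\rho)=\rho^\gamma,\quad\gamma>1,\qquad\mu(\rho)=\nu\rho^\alpha,\quad\nu,\alpha\ge0,\qquad k(\rho)=\rho^\beta.
\end{equation}
The choice $\mathbb F=0$ is allowed throughout. If in addition $\nu=0$, then \eqref{NSK} is the Euler-Korteweg system. The energy is
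\begin{equation}\label{energy}
\cH=\int\Big(\frac12\rho|u|^2+\Phi(\rho)+\frac12k(\rho)|\px\rho|^2\Big)dx,\qquad\Phi(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}\ge0.
\end{equation}

Pescatore \cite{Pesc} proved that for $\nu=1$ system \eqref{NSK} is locally well posed for all $\alpha\ge0$ and $\beta\in\R$. He showed that the solution is global under the strong coercivity condition of Germain and LeFloch \cite{GL} together with a no-vacuum condition, namely
\begin{equation}\label{SCCNV}
2\alpha-4\le\beta\le2\alpha-1\qquad\text{and}\qquad\big(\alpha\le\tfrac12\ \text{ or }\ \beta\le-2\big).
\end{equation}
Restrictions on $(\alpha,\beta)$ appear in all the large data results known to us, and their purpose is to bound the density from below. This leaves a basic question: can a smooth solution of \eqref{NSK} with positive density actually reach vacuum, or is global regularity true for all exponents?

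We show that vacuum does form. Let $\beta\ge0$ and set
\begin{equation}\label{alphastar}
\alpha_*=\begin{cases}\beta+3,&\beta>0,\\4,&\beta=0.\end{cases}
\end{equation}
Our criterion involves the functional
\begin{equation}\label{V}
\cV=\int_\T u\,\xi\,dx,\qquad\text{where}\qquad\px\xi=1-\rho,\quad\int_\T\xi\,dx=0.
\end{equation}
If $u=\px\phi$, then $\cV=\int(\rho-1)\phi\,dx$. Theorem \ref{thm:vacuum} states that for $\alpha\ge\alpha_*$, if $\cV(0)$ is large in comparison with $\cH(0)$, then with high probability the density vanishes before time $16/\cV(0)$. The model datum is a cavity filled with a very dilute, rapidly expanding fluid. Theorem \ref{thm:noise} states that under a non-degenerate additive noise every datum leads to vacuum with positive probability. Theorems \ref{thm:EK} and \ref{thm:inviscid} concern the Euler-Korteweg system, for all $\beta\ge0$.

The mechanism is the following. The energy controls $\rho u^2$, so a dilute fluid may move very fast at little cost. The derivative of $\cV$, on the other hand, contains $u^2$ without the weight $\rho$. For $\nu=0$ and $\mathbb F=0$ we find
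\begin{equation}\label{intro}
\frac{d\cV}{dt}\ge\frac14\int_\T u^2\,dx+\frac12\int_\T k'(\rho)|\px\rho|^2\,dx-C\cH.
\end{equation}
The second integral is the only capillary contribution which the energy does not control, and it has the favourable sign when $\beta\ge0$. Conservation of mass gives $|\xi|\le1$, hence $\cV^2\le\int u^2dx$, and \eqref{intro} becomes a Riccati inequality. Viscosity contributes a term which is singular at vacuum. For $\alpha\ge\alpha_*$ we absorb it by using the viscous dissipation, the energy and the second integral in \eqref{intro}. The noise is absorbed by the first integral, through an exponential martingale. Finally, a continuation principle, valid without any coercivity condition, identifies the singularity as a vacuum.

Differential inequalities for integral quantities are a classical route to blow-up, see Levine \cite{Lev}, Glassey \cite{Gla} and Sideris \cite{Sid}. Zhou \cite{Zhou} used an argument of this type for free surface flows. We have not found the functional \eqref{V} used for this purpose for Korteweg fluids. The idea of combining a blow-up criterion with controllability, in order to reach every datum, is due to de Bouard and Debussche \cite{dBD} for the Schr\"odinger equation.

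Let us place these results in the literature. In one dimension, global strong solutions with large data were obtained for particular exponents in \cite{CH,CCDZ,BH}, and with noise in \cite{DPS1,Pesc}. Friction enlarges the no-vacuum range \cite{Pesc2}, and invariant measures are studied in a regime without vacuum in \cite{DPS2}. The weak solutions of \cite{GL,ABS} are allowed to contain vacuum, but it is not decided there whether vacuum can be created. In two and three dimensions, global strong solutions with large data were recently constructed for certain coefficients with $\beta=2\alpha-3$ in \cite{HMZ,GHMZ}. Gu and Huang \cite{GH} constructed three-dimensional solutions which implode for small $\alpha$. There the density becomes infinite, and the data are selected by finitely many constraints. The non-existence results in the spirit of Xin \cite{Xin}, such as \cite{TK}, concern densities which already vanish at infinity. To our knowledge, no singularity had been exhibited for \eqref{NSK} with $\nu>0$ and a positive initial density.

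For the Euler-Korteweg system, the local theory is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}, see \cite{BMM} for the torus. Small irrotational data are global in dimension $d\ge3$ under a stability condition on the pressure \cite{AH}, and lower bounds for the lifespan are given in \cite{Aud,KTY}. Audiard \cite{Aud} also gave an example of blow-up for the quantum capillarity $\beta=-1$, where the system reduces to a semilinear Schr\"odinger equation. No such reduction exists for $\beta\ge0$. For $\beta=0$ and $p=0$ one obtains the long wave model
\begin{equation}\label{sheet}
\partial_t\rho+\px(\rho u)=0,\qquad\partial_tu+u\px u=\px^3\rho
\end{equation}
for the thickness of an inviscid liquid sheet. Finite time pinching in this and related models has been observed in formal and numerical studies \cite{Mat,PS,BT}. Our results prove that smooth solutions of \eqref{sheet} do break down.

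\medskip
\noindent\textbf{Outline of the paper.} Section \ref{Sec2} contains the definitions and the statements. In Section \ref{Sec3} we derive the energy estimate, the Riccati inequality and the continuation principle. Section \ref{Sec4} deals with the controllability of \eqref{NSK} by an additive noise. The main theorems are proved in Section \ref{Sec5}. The martingale inequalities that we use are recalled in the Appendix.

\section{Definitions and main results}\label{Sec2}
\noindent
From now on \eqref{laws} holds with $\beta\ge0$. We write $\|\cdot\|$ for the norm of $L^2$, and integrals without a domain are taken in the space variable.

\subsection{Assumptions on the noise}
Fix an integer $s\ge4$ and a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\PP)$ satisfying the usual conditions. Let $(W_j)_{j\ge1}$ be independent $(\mathcal F_t)$-Brownian motions. The noise is $\mathbb F\,\dd W=\sum_jF_j(x,\rho,u)\,\dd W_j$, where $F_j\in C^s(\T\times[0,\infty)\times\R)$ and
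\begin{equation}\label{F}
|F_j|\le f_j(1+|u|),\qquad|\nabla^l_{x,\rho,u}F_j|\le f_j\quad(1\le l\le s),\qquad\sum_jf_j<\infty.
\end{equation}
We fix $f\ge1$ such that $\sum_jF_j^2\le f^2(1+u^2)$. The noise is called \emph{additive and non-degenerate} if $F_j=\sigma_j(x)$ and the linear span of the $\sigma_j$ is dense in $L^2(\T)$.

\subsection{Definitions and main theorems}
\begin{definition}\label{def}
A triplet $(\rho,u,\tau)$ is a \emph{strong pathwise solution} of \eqref{NSK} if:
\begin{itemize}
\item[(1)] $\tau$ is an a.s. positive stopping time, which is the increasing limit of stopping times $\tau_n$ with $\tau_n<\tau$ on $\{\tau<\infty\}$;
\item[(2)] $(\rho,u)$ is adapted, has paths in $C([0,\tau);H^{s+1}(\T)\times H^s(\T))$, and satisfies $\rho>0$ and $\int\rho=1$;
\item[(3)] the time integrated form of \eqref{NSK} holds a.s. up to each $\tau_n$.
\end{itemize}
It is \emph{maximal} if, a.s. on $\{\tau<\infty\}$,
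\begin{equation}\label{maximal}
\sup_{t<\tau}\big(\|\rho(t)\|_{W^{2,\infty}}+\|u(t)\|_{W^{2,\infty}}+\|1/\rho(t)\|_{L^\infty}\big)=\infty.
\end{equation}
\end{definition}
\noindent
By \cite[Theorem 2.3]{Pesc}, each $\mathcal F_0$-measurable datum in $H^{s+1}\times H^s$, with $\rho_0$ bounded above and away from zero, generates a unique maximal solution. That theorem is stated for $\nu=1$ and $F_j(\cdot,0,0)=0$, and it is pointed out in \cite{Pesc} that additive noise is covered as well. Our proofs do not use it, since they apply to any solution in the sense of Definition \ref{def}.

\begin{theorem}\label{thm:vacuum}
Let $\nu>0$ and $\alpha\ge\alpha_*$. For every $H>0$ and $\varepsilon\in(0,1)$ there is $V_*>0$ with the following property. Let $V_0\ge V_*$, and let $(\rho,u,\tau)$ be a maximal strong pathwise solution such that
\begin{equation}\label{data}
\cH(0)\le H,\qquad\cV(0)\ge V_0\qquad\text{a.s.}
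\end{equation}
Then
\[
\PP\big(\tau\le16/V_0\big)\ge1-\varepsilon.
\]
Almost surely on $\{\tau<\infty\}$, the density converges uniformly as $t\uparrow\tau$ to a continuous function $\rho(\cdot,\tau)$, and
\[
\min_{x\in\T}\rho(x,\tau)=0.
\]
Moreover, there is $H>0$ such that for every $V_0$ condition \eqref{data} is met by deterministic data of class $C^\infty$ with $\rho_0>0$.
\end{theorem}
\noindent
For $\mathbb F=0$ and deterministic data, the conclusion is that vacuum forms at a time $\tau\le16/V_0$. In the next theorem nothing is assumed on the size or the shape of the data.

\begin{theorem}\label{thm:noise}
Let $\nu>0$ and $\alpha\ge\alpha_*$, and let the noise be additive and non-degenerate. Then every maximal strong pathwise solution satisfies
\[
\PP\Big(\tau\le T\ \text{ and }\ \min_{x\in\T}\rho(x,\tau)=0\Big)>0\qquad\text{for all }T>0.
\]
In particular, no strong pathwise solution is a.s. global, and there is no stationary one.
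\end{theorem}
\noindent
We turn to the unforced inviscid system, which we consider on $\DD=\T^d$ or $\DD=\R^d$. For irrotational flows it reads
\begin{equation}\label{EK}
\partial_t\rho+\dive(\rho u)=0,\qquad\partial_tu+\nabla\Pi=0,\qquad\Pi=\tfrac12|u|^2+\Phi'(\rho)-\cB(\rho),
\end{equation}
with $\cB(\rho)=\dive(k\nabla\rho)-\frac12k'|\nabla\rho|^2$. The energy is \eqref{energy} with $\nabla$ in place of $\px$, and we set
\[
\xi=\nabla(-\Delta)^{-1}(\rho-1),\qquad\cV=\int u\cdot\xi,\qquad\cJ=\int(\rho-1)u.
\]
On $\T$ this agrees with \eqref{V}. We also put
\[
\Lambda=\max\Big\{\beta+2,\ \sup_{\rho>0,\,\rho\ne1}\frac{(\rho-1)\Phi'(\rho)}{\Phi(\rho)}\Big\}.
\]
This number is finite, because the quotient tends to $\frac\gamma{\gamma-1}$, $2$ and $\gamma$ as $\rho$ tends to $0$, $1$ and $\infty$.

\begin{theorem}\label{thm:EK}
Let $d\ge1$ and $\beta\ge0$. Let $(\rho,u)$ be an irrotational solution of \eqref{EK} on $[0,T]$ with $\rho>0$ and $(\rho-1,u)\in C([0,T];H^{n+1}\times H^n)$, where $n>\frac d2+2$. On $\T^d$, assume $\int\rho_0=1$ and set $N=1+\sqrt{\cH(0)}$. On $\R^d$, assume $\xi(0)\in L^2$ and set $N=\|\xi(0)\|+C_0(1+\cH(0))$, for a suitable constant $C_0=C_0(d,\gamma)$.
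\begin{itemize}
\item[(1)] If $\cV(0)\ge4N^2+2N\sqrt{\Lambda\cH(0)}$, then $T<4N^2/\cV(0)$.
\item[(2)] If $\DD=\T^d$ and $|\cJ(0)|^2\ge4\Lambda\cH(0)>0$, then $T<2\sqrt2\,\pi N/|\cJ(0)|$.
\item[(3)] There are data with $\rho_0-1,u_0\in C_c^\infty(\DD)$ and $\rho_0>0$ for which (1) applies and gives an arbitrarily small lifespan. If $d\ge2$, their energy can be taken arbitrarily small as well.
\end{itemize}
\end{theorem}
\noindent
In one dimension the obstruction is the vacuum, and not merely a loss of smoothness. It cannot be avoided by passing to weak solutions of \eqref{EK} with density bounded below, and it is felt by the viscous approximations for every $\alpha$.

\begin{theorem}\label{thm:inviscid}
Let $\DD=\T$ and $\beta\ge0$.
\begin{itemize}
\item[(1)] Theorem \ref{thm:EK}(1) remains true for distributional solutions of \eqref{EK} with $\rho\in L^\infty_tH^1_x$, $1/\rho\in L^\infty_{t,x}$, $u\in L^\infty_tL^2_x$ and $\cH(t)\le\cH(0)$ for a.e. $t$.
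\item[(2)] Let $0\le\alpha<\alpha_*$, $H>0$ and $\varepsilon\in(0,1)$. There are $V_*$ and $C$, independent of $\nu>0$, such that every maximal solution of \eqref{NSK} satisfying \eqref{data} with $V_0\ge V_*$ obeys
\[
\PP\Big(\inf\{\rho(x,t):x\in\T,\ t<\tau,\ t\le16/V_0\}\le C\nu^{\frac1{\alpha_*-\alpha}}\Big)\ge1-\varepsilon.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
We comment on the scope of these results.
\begin{itemize}
\item[1)] The functionals $\cH$ and $\cV$ are continuous on $\{(\rho,u)\in H^1(\T)\times L^2(\T):\rho>0,\ \int\rho=1\}$. Vacuum formation is therefore stable under perturbations which are small in the energy norm. No symmetry is needed.
\item[2)] On the torus, the only properties of the pressure that we use are $\Phi\ge0$ and $(\rho-1)\Phi'\le\Lambda\Phi$. The results thus hold for $p=0$ too, and cover \eqref{sheet}. For the viscous sheet, $\alpha=1$ and $\beta=0$, Theorem \ref{thm:inviscid}(2) shows that the thickness falls below $C\nu^{1/3}$ within a time independent of $\nu$.
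\item[3)] The range $\alpha\ge\alpha_*$ lies outside the strip $2\alpha-4\le\beta\le2\alpha-1$, and we do not claim that it is sharp. We do not decide whether the second condition in \eqref{SCCNV} is needed inside that strip. We also leave open whether the probability of eventual vacuum in Theorem \ref{thm:noise} equals one. Theorem \ref{thm:EK} bounds the lifespan, but does not describe the first singularity.
\end{itemize}
\end{remark}

\section{A priori estimates}\label{Sec3}
\noindent
In this section $(\rho,u,\tau)$ is a strong pathwise solution, and $\nu,\alpha\ge0$ are arbitrary unless stated otherwise. Local martingales are understood on $[0,\tau)$, by stopping at the times $\tau_n$. Since $\rho$ is positive and of class $C^1$ in time, the momentum equation is equivalent to
\begin{equation}\label{vel}
\dd u+\px\Pi\,\dd t=\rho^{-1}\px(\mu\px u)\,\dd t+\sum_jF_j\,\dd W_j,
\end{equation}
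with $\Pi$ as in \eqref{EK}. We shall also use the augmented formulation of \cite{BDD,Pesc}. Set
\[
A=\rho^{\frac{\beta-1}2}\px\rho,\qquad m=\rho^{\frac{\beta+3}2},\qquad g=\gamma\rho^{\gamma-\frac{\beta+3}2}.
\]
One has $\cB=\rho^{-1}m\,\px A+\frac12A^2$, whence $\px\cB=\rho^{-1}\px(m\px A)$. Moreover $A=\frac2{\beta+3}\rho^{-1}\px m$, and the operator $\rho^{-1}\px$ commutes with $\partial_t+u\px$. Hence $(\partial_t+u\px)A=-\rho^{-1}\px(m\px u)$. With $z=(u,A)^{\mathsf T}$ and $e_1=(1,0)^{\mathsf T}$ we obtain
\begin{equation}\label{aug}
\dd z+u\px z\,\dd t=\big[\rho^{-1}\px(\sM(\rho)\px z)-g(\rho)Ae_1\big]\dd t+\sum_jF_je_1\,\dd W_j,\qquad\sM=\begin{pmatrix}\mu&m\\-m&0\end{pmatrix}.
\end{equation}
We denote the viscous dissipation by $\cD=\int\mu|\px u|^2$.

\begin{proposition}\label{prop:energy}
For all $T,K>0$,
\begin{equation}\label{energyprob}
\PP\Big(\sup_{t<T\wedge\tau}\Big[\cH(t)+\int_0^t\cD\,dt'\Big]>K\ \Big|\ \mathcal F_0\Big)\le\frac{e^{f^2T}(1+\cH(0))}K.
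\end{equation}
Whenever $\cH(t)\le K$ one has
\begin{equation}\label{upper}
\rho(\cdot,t)\le R_K:=\Big(1+\frac{\beta+2}2\sqrt{2K}\Big)^{\frac2{\beta+2}}.
\end{equation}
Finally, $|\xi|\le1$ at all times.
\end{proposition}
\begin{proof}
We have $\cH=\int(\frac12\rho|z|^2+\Phi)$, $\sM y\cdot y=\mu y_1^2$ and $\rho gA=\px p$. By \eqref{aug} and It\^o's formula,
\[
\dd\cH+\cD\,\dd t=\frac12\sum_j\int\rho F_j^2\ \dd t+\sum_j\Big(\int\rho uF_j\Big)\dd W_j.
\]
The It\^o correction is at most $f^2(1+\cH)$. Lemma \ref{lem:mart}(1), applied to $1+\cH+\int_0^t\cD$, gives \eqref{energyprob}. Since $\rho$ takes the value $1$ and $\|\px\rho^{(\beta+2)/2}\|\le\frac{\beta+2}2\sqrt{2\cH}$, we get \eqref{upper}. The function $\xi$ vanishes somewhere, and its oscillation is at most $\int(1-\rho)_+\le1$.
\end{proof}
\noindent
We now compute the inviscid part of the derivative of $\cV$, in any dimension. Let $\cQ=\nabla\Delta^{-1}\dive$ be the orthogonal projection onto gradients. By the definition of $\xi$ and the continuity equation,
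\begin{equation}\label{xi}
\dive\xi=1-\rho,\qquad\partial_t\xi=\cQ(\rho u).
\end{equation}
The equation $\partial_tu=-\nabla\Pi$ therefore gives $\frac d{dt}\cV=\cI$, where
\[
\cI:=\int u\cdot\cQ(\rho u)+\int(1-\rho)\Pi.
\]
The next lemma is the heart of the paper.

\begin{lemma}\label{lem:coercive}
Let $u$ be irrotational. On $\T^d$, with $\int\rho=1$ and $\bar u=\int u$,
\begin{equation}\label{coercive}
\cI\ge\frac12\|u-\bar u\|^2+\frac12|\cJ|^2+\frac12\int k'(\rho)|\nabla\rho|^2-\Lambda\cH.
\end{equation}
On $\R^d$ the same inequality holds with $\bar u$ and $\cJ$ replaced by $0$.
\end{lemma}
\begin{proof}
Integrating by parts and using $\rho k'=\beta k$,
\[
\int(\rho-1)\cB=-\int k|\nabla\rho|^2-\frac12\int(\rho-1)k'|\nabla\rho|^2=\frac12\int k'|\nabla\rho|^2-\frac{\beta+2}2\int k|\nabla\rho|^2.
\]
On the torus, let $P=\int\rho u$. Since $\cQ u=u-\bar u$, we have $\int u\cdot\cQ(\rho u)=\int\rho|u|^2-\bar u\cdot P$. Therefore
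\begin{equation}\label{identity}
\cI=\frac12\int(1+\rho)|u|^2-\bar u\cdot P+\frac12\int k'|\nabla\rho|^2-\frac{\beta+2}2\int k|\nabla\rho|^2-\int(\rho-1)\Phi'(\rho).
\end{equation}
The last two terms add up to at least $-\Lambda\cH$. As $\int\rho|u|^2\ge|P|^2$ and $\cJ=P-\bar u$,
\[
\frac12\int(1+\rho)|u|^2-\bar u\cdot P\ge\frac12\|u-\bar u\|^2+\frac12|\bar u|^2+\frac12|P|^2-\bar u\cdot P=\frac12\|u-\bar u\|^2+\frac12|\cJ|^2.
\]
On $\R^d$ one has $\cQ u=u$, and \eqref{identity} holds without the term $\bar u\cdot P$.
\end{proof}
\noindent
Back in one dimension, we measure the strength of viscosity near vacuum by the quotient
\[
\ell(\rho)=\frac{\mu(\rho)}{\rho^4\,(k(\rho)+k'(\rho))}.
\]
Keeping only $k$ in the denominator if $\beta=0$, and only $k'$ if $\beta>0$, we get
\begin{equation}\label{ell}
\ell(\rho)\le c_\beta\,\nu\,\rho^{\alpha-\alpha_*},\qquad c_0=1,\qquad c_\beta=1/\beta\quad(\beta>0).
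\end{equation}

\begin{proposition}\label{prop:riccati}
Let $H>0$ and $\varepsilon\in(0,1)$. There are constants $K$ and $V_1>16$, depending only on $H,\varepsilon,\beta,\gamma,f$, with the following property. Assume \eqref{data} with $V_0\ge V_1$, and let $T_0=16/V_0$. Then, on an event of probability at least $1-\varepsilon$, either $\tau\le T_0$, or else
\begin{equation}\label{alternative}
\rho\le R_K\ \text{ on }\T\times[0,T_0]\qquad\text{and}\qquad L:=\max_{\T\times[0,T_0]}\ell(\rho)\ge\frac{V_0}{4K}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the equation for $\cV$.} By \eqref{xi}, $\xi$ is of class $C^1$ in time, so the product rule has no It\^o correction. From \eqref{vel} we obtain
\begin{equation}\label{dV}
\dd\cV=(\cI+\cI_\mu)\,\dd t+\dd M,\qquad M(t)=\sum_j\int_0^t\Big(\int\xi F_j\Big)\dd W_j,
\end{equation}
where
\[
\cI_\mu=\int\frac\xi\rho\,\px(\mu\px u)=\int\frac{\mu\,\px u}{\rho^2}\big(\xi\,\px\rho+\rho(\rho-1)\big).
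\]
Since $|\xi|\le1$, the quadratic variation of $M$ satisfies $\dd\langle M\rangle\le f^2(1+\|u\|^2)\,\dd t$.

\emph{Step 2: the good event.} Put $K=2e^{f^2}(1+H)/\varepsilon$ and $b=4f^2\log(2/\varepsilon)$. We use Proposition \ref{prop:energy} with $T=1$, and Lemma \ref{lem:mart}(2) with $\lambda=1/(4f^2)$. They give an event $\Omega_*$ of probability at least $1-\varepsilon$ on which, for all $t<1\wedge\tau$,
\begin{equation}\label{good}
\cH(t)+\int_0^t\cD\,dt'\le K,\qquad M(t)\ge-b-\frac18\int_0^t(1+\|u\|^2)\,dt'.
\end{equation}
From now on we work on $\Omega_*\cap\{\tau>T_0\}$ and for $t\le T_0<1$. There $\rho\le R_K$, by \eqref{upper}.

\emph{Step 3: the drift.} With $P=\int\rho u$ we have $\bar u=P-\cJ$ and $P^2\le2\cH$. Hence $\|u\|^2\le\|u-\bar u\|^2+2\cJ^2+4\cH$, and Lemma \ref{lem:coercive} yields
\[
\cI\ge\frac14\|u\|^2+\frac12\int k'|\px\rho|^2-(\Lambda+1)\cH.
\]
By the definition of $L$, $\mu/\rho^2\le\sqrt{L\mu}\,\sqrt{k+k'}$. Young's inequality and $|\xi|\le1$ then give
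\begin{align*}
|\cI_\mu|&\le L\cD+\frac14\int(k+k')\big(|\px\rho|+\rho|\rho-1|\big)^2\\
&\le L\cD+\frac12\int k'|\px\rho|^2+\cH+\frac12\int(\rho^{\beta+2}+\beta\rho^{\beta+1})(\rho-1)^2.
\end{align*}
The last integral is bounded in terms of $R_K$. Thus, for a constant $C_K=C(K,\beta,\gamma)$,
\begin{equation}\label{drift}
\cI+\cI_\mu\ge\frac14\|u\|^2-L\cD-C_K.
\end{equation}

\emph{Step 4: the Riccati inequality.} We insert \eqref{good} and \eqref{drift} into \eqref{dV} and use $\cV^2\le\|u\|^2$. This gives
\[
\cV(t)\ge V_0-LK-(b+C_K+1)+\frac18\int_0^t\cV^2\,dt',\qquad0\le t\le T_0.
\]
Choose $V_1=16+4(b+C_K+1)$, and suppose that $L<V_0/(4K)$. Then
\[
\cV(t)\ge Y(t):=\frac{V_0}2+\frac18\int_0^t\cV^2\,dt'>0,
\]
so that $Y'\ge Y^2/8$. It follows that $0<1/Y(T_0)\le2/V_0-T_0/8=0$, which is absurd. This proves \eqref{alternative}.
\end{proof}

\subsection{High-order estimates}
We show next that, for $\nu>0$, only vacuum can end the life of a solution. The high-order estimates of \cite{Pesc} use the BD entropy, which is not available in our range of exponents. We use instead a constant symmetrizer, in the spirit of \cite{SK}, which makes \eqref{aug} parabolic.

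\begin{proposition}\label{prop:cont}
Let $\nu>0$ and $\alpha\ge0$, and let $(\rho,u,\tau)$ be maximal. Almost surely on $\{\tau<\infty\}$, $\rho(\cdot,t)$ converges uniformly as $t\uparrow\tau$, and the limit vanishes at some point.
\end{proposition}
\begin{proof}
\emph{Step 1: localization.} For $K\in\mathbb N$ let
\[
\theta_K=\tau\wedge K\wedge\inf\{t<\tau:\ \min_\T\rho(\cdot,t)\le1/K\ \text{ or }\ \cH(t)\ge K\}.
\]
We claim that $\sup_{t<\theta_K}\|z(t)\|_{H^3}<\infty$ a.s. In the proof of this claim the constants may depend on $K$. On $[0,\theta_K)$ we have $1/K\le\rho\le R_K$ and $\|z\|\le C$. Let
\[
\sG=\begin{pmatrix}1&\delta\\\delta&1\end{pmatrix},\qquad\text{so that}\qquad\sG\sM y\cdot y=(\mu-\delta m)y_1^2+\delta\mu\,y_1y_2+\delta m\,y_2^2.
\]
For $\delta\in(0,\frac12)$ small enough, $\rho^{-1}\sG\sM(\rho)y\cdot y\ge c|y|^2$ for all $\rho\in[1/K,R_K]$ and $y\in\R^2$, with $c>0$. We set $X_0=0$ and $X_l=\int\sG\px^lz\cdot\px^lz$ for $l=1,2,3$.

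\emph{Step 2: the nonlinear terms.} Apply $\px^{l-1}$ to the drift of $z$ in \eqref{aug}, including the transport term, and replace $\px\rho$ by $\rho^{(1-\beta)/2}A$ wherever it appears. The result is $\rho^{-1}\sM\,\px^{l+1}z+\cR_l$. Each component of $\cR_l$ is a finite sum of terms
\[
h(\rho)\,\px^{i_1}z_{a_1}\cdots\px^{i_n}z_{a_n},
\]
where $h$ is smooth on $(0,\infty)$ and $z_{a_r}\in\{u,A\}$. Either $n=1$ and $i_1\le l-1$, or $n\ge2$ and $i_1+\dots+i_n\le l+2-n$. We estimate each factor in $L^{2n}$, by the embedding $H^{\frac12-\frac1{2n}}\subset L^{2n}$ and by interpolation between $L^2$ and $H^{l+1}$. Since $\|z\|\le C$, the $L^2$ norm of such a term is at most $C\|z\|_{H^{l+1}}^\vartheta$, with
\[
\vartheta=\frac{i_1+\dots+i_n+\frac{n-1}2}{l+1}\le\frac{l+\frac12}{l+1}<1.
\]
Consequently $\|\cR_l\|^2\le\eta\|\px^{l+1}z\|^2+C_\eta$ for every $\eta>0$.

\emph{Step 3: proof of the claim.} As $s\ge4$, the It\^o formula in the triple $H^{l+1}\subset H^l\subset H^{l-1}$ applies \cite[Theorem 4.2.5]{LR}. For a local martingale $M_l$ it gives
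\[
\dd X_l=-2\int\sG\big(\rho^{-1}\sM\,\px^{l+1}z+\cR_l\big)\cdot\px^{l+1}z\ \dd t+\sum_j\big\|\px^l[F_j(\cdot,\rho,u)]\big\|^2\dd t+\dd M_l.
\]
By Steps 1 and 2, the first term is at most $C\,\dd t$. By \eqref{F}, the chain rule and $H^1\subset L^\infty$,
\[
\sum_j\big\|\px^l[F_j(\cdot,\rho,u)]\big\|^2\le C(1+X_{l-1})^3(1+X_l),\qquad l=1,2,3.
\]
Here the worst products are $(\px u)^2$ for $l=2$, which is bounded in $L^2$ by $\|\px u\|\|\px u\|_{L^\infty}$, and $(\px u)^3$ and $\px u\,\px^2u$ for $l=3$, which are bounded in terms of $\|z\|_{H^2}$. Hence
\[
\dd(1+X_l)\le C(1+X_{l-1})^3(1+X_l)\,\dd t+\dd M_l\qquad\text{on }[0,\theta_K).
\]
By Lemma \ref{lem:mart}(1), if $X_{l-1}$ is a.s. bounded on $[0,\theta_K)$, then so is $X_l$. The claim follows by induction.

\emph{Step 4: conclusion.} By \eqref{energyprob}, $\cH$ is a.s. bounded on $[0,\tau)$ when $\tau<\infty$. If in addition $\inf_{\T\times[0,\tau)}\rho>0$, then $\theta_K=\tau$ for $K$ large. The claim then bounds all the norms in \eqref{maximal}, which contradicts maximality. Therefore $\inf_{\T\times[0,\tau)}\rho=0$ a.s. on $\{\tau<\infty\}$.

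On this event $\rho^{(\beta+2)/2}$ is bounded in $H^1$, so the family $\{\rho(\cdot,t)\}_{t<\tau}$ is precompact in $C(\T)$. Also $\partial_t\rho=-\px(\rho u)$ is bounded in $H^{-1}$, so $\rho(\cdot,t)$ has a limit in $H^{-1}$ as $t\uparrow\tau$. The convergence is thus uniform, and $\rho$ extends continuously to $\T\times[0,\tau]$. Its minimum over this set is $0$, and can only be attained at $t=\tau$.
\end{proof}

\section{Approximate controllability}\label{Sec4}
\noindent
In this section the noise is additive and non-degenerate, and $\zeta(t)=\sum_j\sigma_jW_j(t)$. We show that it can steer the fluid close to any prescribed state. The stability estimate is a relative energy inequality in the variables $z$, in the manner of \cite{GLT,BGL}. Let
\[
\mathcal X=\Big\{(\rho,u)\in H^5(\T)\times H^4(\T):\ \rho>0,\ \int\rho=1\Big\}.
\]

\begin{proposition}\label{prop:control}
Let $(\rho,u,\tau)$ be a strong pathwise solution, and let $(\rho_1,u_1)\in\mathcal X$, $t_1>0$ and $\delta>0$. There is an event $E\in\mathcal F_{t_1}$ with $\PP(E)>0$ such that
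\[
\|\rho(t_1)-\rho_1\|_{H^1}+\|u(t_1)-u_1\|\le\delta\qquad\text{a.s. on }E\cap\{\tau>t_1\}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: a reference path.} Since $\mathcal X$ is separable, we can pick a point $(\rho_*,u_*)$ in the support of the law of $(\rho_0,u_0)$. Let $\chi,\chi_0,\chi_1$ be smooth functions on $[0,t_1]$, with $0\le\chi\le1$, such that
\[
(\chi,\chi_0,\chi_1)=(0,t,0)\ \text{ near }t=0,\qquad(\chi,\chi_0,\chi_1)=(1,0,t-t_1)\ \text{ near }t=t_1.
\]
We take $\sup|\chi_0|$ and $\sup|\chi_1|$ so small that
\[
\hat\rho=(1-\chi)\rho_*+\chi\rho_1-\chi_0\,\px(\rho_*u_*)-\chi_1\,\px(\rho_1u_1)
\]
is positive. It has unit mass. We define $\hat u$ by
\[
\px(\hat\rho\hat u)=-\partial_t\hat\rho,\qquad\int\hat\rho\hat u=(1-\chi)\int\rho_*u_*+\chi\int\rho_1u_1.
\]
Then $(\hat\rho,\hat u)$ is smooth in time with values in $H^3\times H^3$, solves the continuity equation, and joins $(\rho_*,u_*)$ to $(\rho_1,u_1)$. The associated vector $\hat z=(\hat u,\hat A)^{\mathsf T}$ is bounded in $H^2$. The second component of \eqref{aug} is a consequence of the continuity equation, so
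\[
\partial_t\hat z+\hat u\px\hat z=\hat\rho^{-1}\px(\sM(\hat\rho)\px\hat z)-g(\hat\rho)\hat Ae_1+\hat he_1
\]
for some $\hat h\in C([0,t_1];L^2)$. Below, $C$ and $\kappa_0$ depend only on this path and on the coefficients.

\emph{Step 2: the event.} Let $\kappa\in(0,1)$. By non-degeneracy, there is $h=\sum_{j\le n}h_j(t)\sigma_j$, with continuous $h_j$, such that $\|h-\hat h\|_{L^2(\T\times(0,t_1))}\le\kappa$. Put $\eta(t)=\zeta(t)-\int_0^th\,dt'$ and
\[
E=\big\{\|z(0)-\hat z(0)\|\le\kappa\big\}\cap\Big\{\sup_{t\le t_1}\|\eta(t)\|_{C^2}\le\kappa\Big\}.
\]
The first event belongs to $\mathcal F_0$, and has positive probability by the choice of $(\rho_*,u_*)$. The second is independent of $\mathcal F_0$, and also has positive probability. Indeed, by \eqref{F} and Markov's inequality there is $n'\ge n$ such that $\sup_{t\le t_1}\|\sum_{j>n'}\sigma_jW_j\|_{C^2}\le\kappa/2$ with probability at least $\frac12$. Independently of this, $(W_j)_{j\le n'}$ stays in any given uniform neighbourhood of $(\int_0^th_j)_{j\le n'}$ with positive probability, where $h_j=0$ for $j>n$. Thus $\PP(E)>0$.

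\emph{Step 3: stability.} We argue pathwise on $E\cap\{\tau>t_1\}$. Let $\tilde z=\hat z+\eta e_1$ and $y=z-\tilde z$. The noise cancels in the equation for $y$, which reads
\[
\partial_ty+u\px y-\rho^{-1}\px(\sM(\rho)\px y)=\cR,
\]
with
\begin{align*}
\cR={}&\big[\hat u\px\hat z-u\px\tilde z\big]+\big[\rho^{-1}\px(\sM(\rho)\px\tilde z)-\hat\rho^{-1}\px(\sM(\hat\rho)\px\hat z)\big]\\
&-\big[g(\rho)A-g(\hat\rho)\hat A\big]e_1+(h-\hat h)e_1.
\end{align*}
Let $r(\rho)=\frac2{\beta+1}\rho^{(\beta+1)/2}$, so that $\px(r(\rho)-r(\hat\rho))=y_2$. The densities $\rho$ and $\hat\rho$ have the same mass, hence they agree at some point, and $\|r(\rho)-r(\hat\rho)\|_{L^\infty}\le\|y\|$. Set $\kappa_0=\frac12\min r(\hat\rho)$. As long as $\|y\|\le\kappa_0$, the density $\rho$ stays in a fixed compact subset of $(0,\infty)$, and
\begin{equation}\label{rhodiff}
\|\rho-\hat\rho\|_{H^1}\le C\|y\|.
\end{equation}
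The first bracket in $\cR$ equals $-(y_1+\eta)\px\tilde z-\hat u\,\px\eta\,e_1$. The second equals
\[
\Big(\frac{\sM(\rho)}\rho-\frac{\sM(\hat\rho)}{\hat\rho}\Big)\px^2\hat z+\Big(\frac{\sM'(\rho)\px\rho}\rho-\frac{\sM'(\hat\rho)\px\hat\rho}{\hat\rho}\Big)\px\hat z+\frac1\rho\px\big(\sM(\rho)e_1\,\px\eta\big).
\]
Since $\hat z$ is bounded in $H^2\subset W^{1,\infty}$, \eqref{rhodiff} gives $\|\cR\|\le C(\|y\|+\kappa)+\|h-\hat h\|$. We multiply the equation for $y$ by $\rho y$, and use the continuity equation and $\sM\px y\cdot\px y\ge0$. This yields
\[
\frac d{dt}\int\rho|y|^2\le C\Big(\int\rho|y|^2+\kappa^2+\|h-\hat h\|^2\Big)\qquad\text{as long as }\|y\|\le\kappa_0.
\]
As $\|y(0)\|\le\kappa$, Gronwall's lemma and a continuity argument show that $\sup_{t\le t_1}\|y(t)\|\le C\kappa$, provided that $\kappa$ is small. By \eqref{rhodiff}, it remains to choose $\kappa$ small in terms of $\delta$.
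\end{proof}

\section{Proof of the main results}\label{Sec5}
\noindent
We begin with the construction of the initial data.

\begin{lemma}\label{lem:data}
Let $\DD=\T^d$ or $\R^d$. There is a family $(\rho_0^\lambda,u_0^\lambda)$ with $\rho_0^\lambda-1,u_0^\lambda\in C_c^\infty(\DD)$, $\rho_0^\lambda>0$, $\int(\rho_0^\lambda-1)=0$ and $u_0^\lambda$ a gradient, along which $\cH$ and $\|\xi\|$ stay bounded while $\cV\to\infty$ as $\lambda\to\infty$. If $d\ge2$, the bound on $\cH$ can be made arbitrarily small.
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty$ satisfy $0\le\psi\le1$ and $\psi=1$ on a ball $B$. We take its support so small that it is disjoint from the support of a translate $\tilde\psi$ of $\psi$. Let $0\le\varphi\in C_c^\infty(B)$, $\varphi\not\equiv0$. For $\lambda>1$ we set
\[
\rho_0^\lambda=1-(1-\lambda^{-3})(\psi-\tilde\psi),\qquad u_0^\lambda=-\lambda\nabla\varphi.
\]
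Then $\lambda^{-3}\le\rho_0^\lambda\le2$, and $\rho_0^\lambda=\lambda^{-3}$ on $B$. Hence
\[
\cH\le\frac1{2\lambda}\|\nabla\varphi\|^2+C(\beta,\gamma)\|\psi\|_{H^1}^2,\qquad\cV=\lambda\int\varphi\,\dive\xi=\lambda(1-\lambda^{-3})\int\varphi.
\]
The function $\psi-\tilde\psi$ is smooth, with compact support and mean zero. It thus belongs to $\dot H^{-1}$, and $\|\xi\|$ is bounded uniformly in $\lambda$. If $d\ge2$, points have zero capacity, so $\psi$ and $B$ can be chosen with $\|\psi\|_{H^1}$ as small as we wish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vacuum}}
Let $K$ and $V_1$ be given by Proposition \ref{prop:riccati}. Since $\alpha\ge\alpha_*$, \eqref{ell} shows that $\ell(\rho)\le c_\beta\nu R_K^{\alpha-\alpha_*}$ whenever $\rho\le R_K$. We take
\[
V_*=V_1+4Kc_\beta\,\nu R_K^{\alpha-\alpha_*}.
\]
For $V_0\ge V_*$ the alternative \eqref{alternative} is impossible, and therefore $\PP(\tau\le16/V_0)\ge1-\varepsilon$. This part of the argument does not use maximality. The behaviour of the density as $t\uparrow\tau$ is given by Proposition \ref{prop:cont}, and the existence of admissible data by Lemma \ref{lem:data}. \qed

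\subsection{Proof of Theorem \ref{thm:noise}}
By Proposition \ref{prop:cont}, it is enough to show that $\PP(\tau\le T)>0$. Choose $H$ such that the data of Lemma \ref{lem:data} on $\T$ have energy at most $H-1$. Let $V_*$ correspond to $H$ and $\varepsilon=\frac12$ in Theorem \ref{thm:vacuum}, and put $V_0=\max\{V_*,32/T\}$. Pick $(\rho_1,u_1)$ in the family of Lemma \ref{lem:data} with $\cV\ge V_0+1$. By continuity there is $\delta>0$ such that $\cH\le H$ and $\cV\ge V_0$ for all states within distance $\delta$ of $(\rho_1,u_1)$ in $H^1\times L^2$.

Let $E$ be the event of Proposition \ref{prop:control} for $t_1=T/2$. If $\PP(E\cap\{\tau\le t_1\})>0$, we are done. Otherwise $E'=E\cap\{\tau>t_1\}$ belongs to $\mathcal F_{t_1}$ and has positive probability. Under $\PP(\,\cdot\,|E')$, the processes $W_j(t_1+\cdot)-W_j(t_1)$ are independent Brownian motions for the filtration $(\mathcal F_{t_1+t})_{t\ge0}$. The triplet $(\rho(t_1+\cdot),u(t_1+\cdot),\tau-t_1)$ is a maximal solution driven by them, and it satisfies \eqref{data}. Theorem \ref{thm:vacuum} gives
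\[
\PP(\tau\le T)\ge\PP\big(\tau-t_1\le16/V_0\ \big|\ E'\big)\,\PP(E')\ge\tfrac12\PP(E')>0.
\]
A solution with $\tau=\infty$ a.s. would be maximal, so there is none. \qed

\subsection{Proof of Theorem \ref{thm:EK}}
The energy is conserved, and we denote it by $\cH_0$. We first check that
\begin{equation}\label{xibound}
\|\xi(t)\|\le N\qquad\text{for all }t\le T\text{ on }\T^d,\qquad\text{for all }t\le T\wedge1\text{ on }\R^d.
\end{equation}
Since $k(\rho)\ge1$ for $\rho\ge1$, we have $\|\nabla(\rho-1)_+\|^2\le2\cH_0$. On $\T^d$ we also have $\int(\rho-1)_+\le1$ and $(\rho-1)_-\le1$. Poincar\'e's inequality gives $\|\rho-1\|\le2+\sqrt{\cH_0}$, and so $\|\xi\|\le\frac1{2\pi}\|\rho-1\|\le N$.

On $\R^d$ we use that $\Phi(\rho)\ge c(\rho-1)^2$ for $\rho\le2$ and $\Phi(\rho)\ge c\rho$ for $\rho\ge2$. Nash's inequality for $(\rho-2)_+$ then gives $\|\rho-1\|\le C(1+\cH_0)$. This bounds the part of $\xi$ with frequencies larger than $1$. For the low frequencies we integrate $\partial_t\xi=\cQ(\rho u)$ in time, and observe that
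\[
\|\rho u\,\mathbf 1_{\{\rho\le2\}}\|_{L^2}+\|\rho u\,\mathbf 1_{\{\rho>2\}}\|_{L^1}\le C(1+\cH_0).
\]
The projection onto frequencies at most $1$ maps $L^1+L^2$ into $L^2$, and \eqref{xibound} follows.

On the torus $\xi$ has mean zero, so $|\cV|\le N\|u-\bar u\|$. On $\R^d$ we have $|\cV|\le N\|u\|$. By Lemma \ref{lem:coercive} and $k'\ge0$, on the time intervals in \eqref{xibound},
\begin{equation}\label{ric}
\frac{d\cV}{dt}\ge\frac{\cV^2}{2N^2}+\frac12|\cJ|^2-\Lambda\cH_0,
\end{equation}
where the term $\frac12|\cJ|^2$ is omitted on $\R^d$.

(1) Let $T_0=4N^2/\cV(0)\le1$, and suppose that $T\ge T_0$. Since $\Lambda\cH_0\le\cV(0)^2/(4N^2)$, inequality \eqref{ric} shows that $\cV$ increases and that $\cV'\ge\cV^2/(4N^2)$ on $[0,T_0]$. Then $0<1/\cV(T_0)\le1/\cV(0)-T_0/(4N^2)=0$, a contradiction.

(2) Both $\int\rho u$ and $\int u$ are conserved, hence so is $\cJ$. Now \eqref{ric} gives $\cV'\ge\cV^2/(2N^2)+|\cJ|^2/4$, that is,
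\[
\frac d{dt}\arctan\frac{\sqrt2\,\cV}{N|\cJ|}\ge\frac{|\cJ|}{2\sqrt2\,N}.
\]
The arctangent varies by less than $\pi$, which is the claim.

(3) Along the family of Lemma \ref{lem:data}, $N$ and $\cH_0$ stay bounded while $\cV(0)\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:inviscid}}
(1) In this class $\Pi\in L^\infty_tH^{-1}_x$, because $L^1(\T)\subset H^{-1}(\T)$. Moreover $\xi\in L^\infty_tH^2_x$ and $\partial_t\xi\in L^\infty_tL^2_x$, and $u$ is weakly continuous in time with values in $L^2$. Let $\xi_n$ be the $n$-th Fourier sum of $\xi$. It is an admissible test function, and
\[
\frac d{dt}\int u\,\xi_n=\int u\,\partial_t\xi_n+\langle\Pi,\px\xi_n\rangle_{H^{-1},H^1}.
\]
By dominated convergence, $\cV$ is Lipschitz and $\cV'=\cI$ a.e., where $\int(1-\rho)\Pi$ is read as a duality pairing. The proofs of Lemma \ref{lem:coercive} and of \eqref{xibound} need no more regularity than this. Hence \eqref{ric} holds a.e., and we conclude as in Theorem \ref{thm:EK}(1).

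(2) Take $V_*=V_1$, which does not depend on $\nu$, and consider the event of Proposition \ref{prop:riccati}. If $\tau\le16/V_0$, the infimum is zero by Proposition \ref{prop:cont}. Otherwise \eqref{alternative} and \eqref{ell} give
\[
\frac{V_0}{4K}\le c_\beta\,\nu\Big(\min_{\T\times[0,T_0]}\rho\Big)^{\alpha-\alpha_*}.
\]
The claim follows with $C=(4Kc_\beta/V_1)^{1/(\alpha_*-\alpha)}$. \qed

\appendix
\section{Martingale inequalities}
\noindent
We recall two standard facts, in a form adapted to the random interval $[0,\tau)$.

\begin{lemma}\label{lem:mart}
Let $M$ be a continuous local martingale on $[0,\tau)$ with $M(0)=0$, and let $\theta\le\tau$ be a stopping time.
\begin{itemize}
\item[(1)] Let $Y,h\ge0$ be continuous adapted processes on $[0,\tau)$ such that $\dd Y\le hY\dd t+\dd M$ on $[0,\theta)$. Then, for all $K>0$,
\[
\PP\Big(\sup_{t<\theta}e^{-\int_0^th}\,Y(t)>K\ \Big|\ \mathcal F_0\Big)\le\frac{Y(0)}K.
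\]
In particular, this supremum is a.s. finite.
\item[(2)] For all $\lambda,b>0$,
\[
\PP\Big(M(t)<-b-\tfrac\lambda2\langle M\rangle(t)\ \text{ for some }t<\tau\Big)\le e^{-\lambda b}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
On $[0,\theta)$ we have
\[
0\le e^{-\int_0^th}\,Y(t)\le Z(t):=Y(0)+\int_0^te^{-\int_0^{t'}h}\,\dd M(t').
\]
The process $Z(\cdot\wedge\theta\wedge\tau_n)$ is a non-negative local martingale, hence a supermartingale conditionally on $\mathcal F_0$. We apply the maximal inequality and let $n\to\infty$, which proves (1). To obtain (2), we apply (1) with $h=0$ to the local martingale $Y=\exp(-\lambda M-\frac{\lambda^2}2\langle M\rangle)$.
\end{proof}

\end{document}
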